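# The Matter Sector of the Electroweak Chiral Lagrangian beyond One Loop

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the dimension four fermionic operators of the electroweak chiral lagrangian beyond one loop. We work to second order in the Yukawa couplings and treat the gauge fields as external. Suppose that the symmetry breaking sector is $O(4)$ invariant and that the fermions couple to a single doublet. The six coefficients $\delta_i$ are then fixed by one constant, to all orders in the couplings of that sector, and we give a sum rule for this constant. For the Standard Model with a heavy Higgs we evaluate it in closed form at two loops, together with the pseudoscalar four-fermion coupling. The result reproduces a three-loop logarithm of the $\rho$ parameter that was published in numerical form. It also gives the leading three-loop heavy Higgs term of the $Zb\bar b$ vertex. The calculation carries over to linear sigma models in which the observed Higgs is a Goldstone boson. For a large number of Goldstone bosons we obtain every loop order.

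## 1 Introduction

A heavy symmetry breaking sector modifies both the propagators of the $W$ and $Z$ and their couplings to fermions. In the chiral lagrangian the second effect is described by dimension four operators [1,2] with coefficients $\delta_i$. To interpret a measurement of these coefficients one must know their values in definite theories. One must also know which of their properties are common to many theories.

Bagan, Espriu and Manzano [1] computed the $\delta_i$ at one loop for a heavy Standard Model Higgs and compared them with those of dynamical symmetry breaking. The logarithms had been found by Malkawi and Yuan [3], and a functional derivation was given by Dittmaier and Grosse-Knetter [4]. Family mixing was added in [5]. A recent functional matching of a heavy singlet [6] is also at one loop, and has massless fermions. In the bosonic sector the heavy Higgs effects are known at two and three loops [7]. We know of no determination of the $\delta_i$ beyond one loop.

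In this paper we show that the one-loop pattern of the $\delta_i$ holds to all orders in a large class of theories. We then compute the two-loop term of the constant that multiplies it, and the three-loop logarithms that follow. The closest earlier result at this order is the three-loop $\rho$ parameter of Faisst, Kühn, Seidensticker and Veretin [8]. One of its numerical coefficients turns out to be proportional to our constant, which provides an independent check.

## 2 The matter sector

We use the operators of [1]. Let $U$ be the Goldstone matrix and $A_\mu=-iU^\dagger D_\mu U$. In the unitary gauge $A_\mu=\frac12(g\,\vec\tau\cdot\vec W_\mu-g'\tau^3B_\mu)$, and

$$
\mathcal L_4=\bar q_L\big(\delta_1\,{\not\!\!A}-\delta_3\{\tau^3,{\not\!\!A}\}-\delta_4\,\tau^3{\not\!\!A}\,\tau^3\big)q_L-\bar q_R\big(\delta_2\,{\not\!\!A}+\delta_5\{\tau^3,{\not\!\!A}\}+\delta_6\,\tau^3{\not\!\!A}\,\tau^3\big)q_R .\tag{1}
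$$

The two remaining operators of [1] are removed by rescaling the fermion fields.

We make three assumptions about the underlying theory.

1. The symmetry breaking sector has a global $O(4)$ symmetry, spontaneously broken to $O(3)$. Its field content and self-couplings are otherwise arbitrary.
2. The fermions couple to it only through
$$
\mathcal L_Y=-\bar q_L\,\mathcal M\,y_0\,q_R+{\rm h.c.},\qquad \mathcal M=\sigma+i\vec\tau\cdot\vec\pi ,\tag{2}
$$
where $(\sigma,\vec\pi)$ is an $O(4)$ vector. The bare coupling $y_0$ commutes with $\tau^3$ and may be a matrix in family space.
3. Gauge fields are external, as in the gaugeless limit of [9].

We work to order $y_0^2$ in $d=4-2\epsilon$ dimensions, and write $1/\hat\epsilon=1/\epsilon-\gamma_E+\ln4\pi$.

Let $Z$ be the residue of the Goldstone pole in the $\pi$ propagator and let $v\simeq246$ GeV. The Ward identity gives $\langle\sigma\rangle=\sqrt Z\,v$. Hence the fermion mass matrix is $vy$, with $y=\sqrt Z\,y_0$.

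We match in the standard way [10], by expanding the integrands in external momenta and light masses. The loops of the effective theory are then scaleless, and the expanded loops of the full theory give the bare coefficients.

## 3 Matching to a general symmetry breaking sector

A chirality preserving graph of order $y_0^2$ has both Yukawa vertices on the open fermion line. It therefore consists of one free fermion propagator and the exact connected two-point function of $\mathcal M$ in the external field. We first determine the form of that function.

We use Euclidean momenta. It is enough to take $U=1$, $B_\mu=0$ and a constant field $A_\mu=a_\mu N$, with $N=\hat n\cdot\vec\tau$, and to work to first order in $a$. Let $|\pm\rangle$ be the eigenvectors of $N$, let $P_\pm=|\pm\rangle\langle\pm|$, and let $E=|+\rangle\langle-|$. Then

$$
\mathcal M=P_+\Phi+P_-\Phi^*+E\varphi-E^\dagger\varphi^*,\qquad \Phi=\sigma+i\chi,\qquad\chi=\hat n\cdot\vec\pi .
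$$

Both $\Phi$ and $\varphi$ have covariant derivative $\partial+ia$. The field $a$ thus couples to the sum of two currents, whose effects add at first order.

The reflection $\chi\to-\chi$ shows that the $\Phi$ current does not affect $\langle\varphi\varphi^*\rangle$. The reflection $\varphi\to\varphi^*$ shows that the $\varphi$ current does not affect the correlators of $\Phi$. Phase rotations of $\varphi$ are unbroken, so they forbid mixed correlators and $\langle\varphi\varphi\rangle$, and a constant field coupled to them only shifts the momentum. Finally, a term linear in $a$ is odd in $p$, so within the $\Phi$ sector it can appear only in $\langle\sigma\chi\rangle=-\langle\chi\sigma\rangle$. Therefore

$$
\begin{aligned}
\langle\Phi\Phi^*\rangle(p)&=G_\sigma+G_\pi-4\,a\!\cdot\!p\;G_A,\\
\langle\Phi\Phi\rangle(p)&=\langle\Phi^*\Phi^*\rangle(p)=G_\sigma-G_\pi,\\
\langle\varphi\varphi^*\rangle(p)&=2\,G_\pi\big((p+a)^2\big).
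\end{aligned}\tag{3}
$$

Here $G_\sigma(p^2)$ and $G_\pi(p^2)$ are the exact propagators, and the first line defines $G_A(p^2)$.

Write the fermion action as $i\bar q_L({\not\!k}+{\not\!\!A}+\Sigma_L)q_L+i\bar q_R({\not\!k}+\Sigma_R)q_R$. With $X=y_0y_0^\dagger$ and $\int_p=\mu^{2\epsilon}\int d^dp/(2\pi)^d$,

$$
\Sigma_L=\int_p\langle\mathcal MX\mathcal M^\dagger\rangle\frac{{\not\!k}-{\not\!p}}{(k-p)^2},\qquad
\Sigma_R=\sum_\pm\int_p y_0^\dagger\langle\mathcal M^\dagger P_\pm\mathcal M\rangle y_0\,\frac{{\not\!k}\pm{\not\!a}-{\not\!p}}{(k\pm a-p)^2}.
$$

Expanding to first order in $k$ and $a$ produces three integrals,

$$
z_{\sigma,\pi}=\Big(1-\frac2d\Big)\int_p\frac{G_{\sigma,\pi}}{p^2},\qquad z_A=\frac4d\int_pG_A .
$$

Let $X_\parallel$ and $X_\perp$ be the parts of $X$ that commute and anticommute with $N$, and let $\tilde X=EXE^\dagger+E^\dagger XE$. Inserting (3), and shifting $p$ in the $\varphi$ terms, we find

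$$
\begin{aligned}
\Sigma_L&=X_\parallel\big[(z_\sigma+z_\pi){\not\!k}+z_A{\not\!\!A}\big]+X_\perp(z_\sigma-z_\pi){\not\!k}+2z_\pi\tilde X({\not\!k}+{\not\!\!A}),\\
\Sigma_R&=y_0^\dagger\big[(z_\sigma+3z_\pi){\not\!k}-(z_A-z_\sigma-z_\pi){\not\!\!A}\big]y_0 .
\end{aligned}
$$

Now $\tau^aX\tau^a=X_\parallel-X_\perp+2\tilde X$ and $\{X,A\}=2X_\parallel A$. The first line is therefore

$$
\Sigma_L=\tfrac12\big\{z_\sigma X+z_\pi\tau^aX\tau^a,\;{\not\!k}+{\not\!\!A}\big\}+\tfrac12(z_A-z_\sigma-z_\pi)\{X,{\not\!\!A}\}.
$$

The first term here and the ${\not\!k}$ term of $\Sigma_R$ disappear when the fermion fields are normalized. The same combination of integrals is left for both chiralities. In Minkowski space,

$$
\mathcal L_4=-\frac C2\,\bar q_L\{yy^\dagger,{\not\!\!A}\}q_L+C\,\bar q_R\,y^\dagger{\not\!\!A}\,y\,q_R ,\tag{4}
$$

$$
C=\frac1Z\int_p\Big[\frac4d\,G_A-\Big(1-\frac2d\Big)\frac{G_\sigma+G_\pi}{p^2}\Big].\tag{5}
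$$

No expansion in the couplings of the symmetry breaking sector has been made. For one doublet, comparison with (1) gives

$$
\begin{gathered}
\delta_1=-\frac{y_u^2+y_d^2}{2}\,C,\qquad\delta_2=-\frac{(y_u+y_d)^2}{4}\,C,\qquad\delta_6=-\frac{(y_u-y_d)^2}{4}\,C,\\
\delta_3=-\delta_5=\frac{y_u^2-y_d^2}{4}\,C,\qquad\delta_4=0 .
\end{gathered}\tag{6}
$$

In particular the $Z$ couplings remain flavour diagonal, with $\delta g_L^f=-\delta g_R^f=C\,y_f^2I_f^3$. The absence of a $y_t^2$ term in $\delta g_L^b$ is an instance of the custodial protection found in [11].

In the notation of [3], with $m_b=0$, eq. (4) reads

$$
\kappa_L^{NC}=-\kappa_R^{NC}=2\kappa_L^{CC}=C\,y_t^2,\qquad\kappa_R^{CC}=0 .\tag{7}
$$

These relations were obtained in [3] for the one-loop logarithm of the Standard Model. We see that they hold in every theory of the class of section 2.

## 4 The effective theory of the Standard Model at two loops

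We now evaluate (5) in the linear sigma model with $n$ Goldstone bosons. The Standard Model has $n=3$. With tadpoles cancelled, the potential is

$$
V=\frac{M^2}2H^2+\frac{M^2}{2v}H(H^2+\pi^2)+\frac{M^2}{8v^2}(H^2+\pi^2)^2 .
$$

We take $M$ to be the on-shell mass of $H$ and expand in

$$
x=\frac{M^2}{16\pi^2v^2}.
$$

In intermediate steps we set $M=1$, $s=p^2$, $D_0(k)=1/k^2$ and $D_1(k)=1/(k^2+1)$. We write $\zeta_2=\pi^2/6$.

The two-loop value of $C$ requires $G_\sigma$, $G_\pi$ and $G_A$ at one loop. Apart from a common pole, the bubbles $b_{ij}=16\pi^2\int_kD_i(k)D_j(p-k)$ are

$$
b_{00}=2-\ln s,\qquad b_{10}=1+P,\qquad b_{11}=2-\ell,
$$

$$
P=1-\frac{1+s}{s}\ln(1+s),\qquad\ell=\theta\coth\frac\theta2,\qquad s=2\cosh\theta-2 .
$$

The Goldstone self-energy is $b_{10}$ subtracted at $s=0$. The Higgs self-energy is $\frac92b_{11}+\frac n2b_{00}$, with its real part at $s=-1$ subtracted. Setting $\omega=3\sqrt3\,\pi/2$, we have

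$$
G_\pi=\frac1s+\frac{xP}{s^2},\qquad G_\sigma=\frac1{1+s}+\frac{xS}{(1+s)^2},\qquad S=\omega-\frac92\,\ell-\frac n2\ln s .\tag{8}
$$

Since $P=-s/2+s^2/6+\dots$, the residue is $Z=1-x/2$.

Next write $G_A=G_\sigma G_\pi(1+x\gamma)$. Two vertex graphs contribute. In the first, $H\to HH$ and the external field turns one $H$ into $\chi$; it has weight 3. In the second, $H\to\chi\chi$ and one $\chi$ turns into $H$; it has weight $-1$, because the mixing is antisymmetric. The graph with a quartic vertex is odd in the loop momentum and vanishes. Thus

$$
s\gamma=16\pi^2\int_k p\!\cdot\!k\;D_0(k)D_1(k)\,\big[3D_1(p-k)-D_0(p-k)\big].
$$

Use $D_0D_1=D_0-D_1$ and $2p\cdot k=s+k^2-(p-k)^2$. The two graphs contribute $3[(1+s)P-s+s\ell]$ and $-[(1-s)P+s-s\ln s]$ to $2s\gamma$, so that

$$
2\gamma=3\ell+\ln s-4+\Big(4+\frac2s\Big)P .\tag{9}
$$

The limit $\epsilon\to0$ needs some care. Keeping the terms that survive, (5) is

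$$
32\pi^2C=\frac{(4\pi\mu^2)^\epsilon}{Z\,\Gamma(2-\epsilon)}\int_0^\infty\frac{ds}{s^{\epsilon}}\Big[2sG_A-G_\sigma-G_\pi+\epsilon\Big(sG_A+\frac{G_\sigma+G_\pi}2\Big)\Big].
$$

At large $s$ the bracket is $2\epsilon/s$ plus integrable terms, which leaves a finite contribution $2/Z$. At small $s$ it is $-Z(1-\epsilon/2)/s$ plus integrable terms. Splitting the integral at $s_0\to0$ gives

$$
32\pi^2C=\frac1{\hat\epsilon}-\ln\frac{s_0}{\mu^2}+\frac12+\frac1Z\Big[2+\int_{s_0}^\infty ds\,\big(2sG_A-G_\sigma-G_\pi\big)\Big].\tag{10}
$$

At lowest order the square bracket equals $2+\ln s_0$. The coefficient of $x$ in (10) is then the sum of $1+\frac12\ln s_0$, which comes from $1/Z$, and of three integrals evaluated in appendix A:

$$
\begin{aligned}
\int_0^\infty\frac{2\gamma\,ds}{1+s}&=9Q-5\zeta_2-2,\\
\int_0^\infty\frac{S\,ds}{(1+s)^2}&=\omega-9Q,\\
\int_{s_0}^\infty ds\,\Big[\frac{2P}{s(1+s)}-\frac P{s^2}\Big]&=-\frac12\ln s_0-\frac54 .
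\end{aligned}\tag{11}
$$

Here $Q=\frac2{\sqrt3}\,{\rm Cl}_2(\pi/3)$, with ${\rm Cl}_2$ the Clausen function. Both $Q$ and $\ln s_0$ cancel in the sum. Restoring $M$, we obtain

$$
\boxed{\;
\begin{gathered}
C=\frac1{32\pi^2}\Big[\frac1{\hat\epsilon}-\ln\frac{M^2}{\mu^2}+\frac52+c_1\,x+O(x^2)\Big],\\
c_1=\frac{3\sqrt3\,\pi}2-\frac{5\pi^2}6-\frac94\simeq-2.3126 .
\end{gathered}\;}\tag{12}
$$

The constant $c_1$ does not depend on $n$. Equations (6) and (12) give all six coefficients at two loops.

At $x=0$ we recover $\delta_1$, $\delta_2$, $\delta_4$ and $\delta_6$ of section 4 of [1], including the constant $5/2$. Our $\delta_3$ and $\delta_5$ are half the values printed there. They agree with the solution of the $ffZ$ matching conditions displayed in that section.

We shall need one more coefficient. Expand $G_\pi/Z=1/s+K+\dots$ at small $s$. The effective theory reproduces the pole, and the constant $K$ gives the operator

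$$
\mathcal L_K=\frac K2\sum_a\big(i\,\bar q_LU\tau^ay\,q_R+{\rm h.c.}\big)^2 .\tag{13}
$$

Its one-loop value belongs to the known low-energy expansion of the sigma model [12]. The two-loop calculation of appendix B gives

$$
K=\frac{1+k_1x+O(x^2)}{96\pi^2v^2},\qquad k_1=\frac{11\pi^2}3-\frac{71}2\simeq0.6885 .\tag{14}
$$

## 5 Observables

We set $m_b=0$ and define

$$
X_t=\frac{m_t^2}{16\pi^2v^2},\qquad L_t=\ln\frac{M^2}{m_t^2},\qquad g_L^b=-\frac12(1+\tau)+\frac13s_W^2 .
$$

In the gaugeless limit the precision observables depend on $\Delta\rho$ and $\tau$ [9]. By (4), $\tau$ has no terms $X_tx^k$ with $k\ge1$. Its leading three-loop term for $M\gg m_t$ is therefore of order $xX_t^2$.

In the effective theory, terms of order $X_t^2$ have three sources:

- two-loop graphs of the lowest order lagrangian, which do not depend on $M$;
- local counterterms, which are polynomial in $m_t$;
- one-loop graphs with one insertion of a next-to-leading operator.

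Only the last can produce $xX_t^2\ln m_t$.

Once operators containing $D^2U$ are removed by the equation of motion, the next-to-leading operators are (4), (13), $(\bar tt)^2$, $\bar tt\,{\rm tr}A^2$ and the bosonic four-derivative terms. The last three give no one-loop $Zb\bar b$ vertex at zero momentum transfer. At one loop they can only shift $M_W$ and $M_Z$ in the same proportion. We are left with (4) and (13).

The logarithms due to anomalous top couplings are given in eqs. (41) and (42) of [3]. In our notation,

$$
\delta\rho=12X_t\big(\kappa_L^{CC}-\kappa_L^{NC}+\kappa_R^{NC}\big)L_t,\qquad\delta\tau=X_t\big(4\kappa_L^{NC}-\kappa_R^{NC}\big)L_t .\tag{15}
$$

With (7) they become $-18\,Cy_t^2X_tL_t$ and $5\,Cy_t^2X_tL_t$. To check signs and normalization, insert the logarithm of (12) and integrate over scales. This gives $\frac92X_t^2L_t^2$ and $-\frac54X_t^2L_t^2$, the two-loop double logarithms of [9].

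The operator (13) contains

$$
2Ky_t^2(\bar b_Lt_R)(\bar t_Rb_L)=-Ky_t^2\,(\bar b_L^\alpha\gamma^\mu b_L^\beta)(\bar t_R^\beta\gamma_\mu t_R^\alpha),
$$

where $\alpha,\beta$ are colour indices. In a constant $Z$ field the logarithmic part of the top loop is

$$
\langle\bar t_R^\beta\gamma_\mu t_R^\alpha\rangle=\delta^{\alpha\beta}\,\frac{m_t^2L_t}{16\pi^2}\,\frac g{c_W}Z_\mu .
$$

Hence this operator adds $-2Km_t^2X_tL_t$ to $\tau$. It does not affect $\rho$ at one loop.

Collecting the terms linear in $x$, we find for the $\rho$ parameter

$$
\Delta\rho\supset-9c_1\,xX_t^2L_t=\big(81+30\pi^2-54\sqrt3\,\pi\big)\frac{M^2}{4m_t^2}X_t^3L_t .\tag{16}
$$

The number in parentheses is $83.253$. The direct three-loop calculation [8] found the leading term $X_t^3(-3.17-83.25\ln Y)/Y$, with $Y=4m_t^2/M^2$ and on-shell masses. The two logarithms agree to all published digits.

For the vertex we find

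$$
\tau\supset\Big(\frac52c_1-\frac13k_1\Big)xX_t^2L_t=\Big(\frac{149}{24}+\frac{15\sqrt3\,\pi}4-\frac{119\pi^2}{36}\Big)xX_t^2L_t\simeq-6.011\;xX_t^2L_t .\tag{17}
$$

To our knowledge this term has not been computed before.

## 6 A light Higgs as a Goldstone boson

The observed Higgs is light, but (12) also applies to the heavy radial mode of models in which the Higgs is a Goldstone boson. Consider the $O(n+1)$ linear sigma model with $n\ge4$ and decay constant $f$. Its first four components form $\mathcal M$, and the vacuum is misaligned so that $v=f\sin\vartheta$. The twin Higgs model [13] has $n=7$ and a coupling of the form (2). The explicit breaking that fixes $\vartheta$ and the mass of the light Higgs $h$ is a low-energy scale, and we drop it in the matching.

The fluctuation of $\sigma$ is now $H\sin\vartheta+h\cos\vartheta$. The $\Phi$ current splits with the same weights into a broken $(H,\chi)$ part and an unbroken $(h,\chi)$ part. Cross terms vanish by the reflection $h\to-h$. In (5) we must therefore replace

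$$
G_\sigma\to\sin^2\!\vartheta\;G_\sigma+\cos^2\!\vartheta\;G_\pi,\qquad G_A\to\sin^2\!\vartheta\;G_A-\cos^2\!\vartheta\;\frac{dG_\pi}{ds}.
$$

The $\cos^2\vartheta$ terms cancel, since $\int_pdG_\pi/ds=(1-d/2)\int_pG_\pi/p^2$. Because $c_1$ is independent of $n$, the coefficients are given by (6) with

$$
C=\frac{v^2}{32\pi^2f^2}\Big[\frac1{\hat\epsilon}-\ln\frac{M^2}{\mu^2}+\frac52+c(x)\Big],\qquad c(x)=c_1x+O(x^2),\qquad x=\frac{M^2}{16\pi^2f^2}.\tag{18}
$$

For $n\to\infty$ at fixed $nx$ we can obtain the whole series $c(x)$. Only chains of Goldstone bubbles survive [14], so $Z=1$, $G_\pi=1/s$, $G_A=G_\sigma/s$ and

$$
G_\sigma^{-1}=s+\frac{\bar M^2}{1-\alpha t},\qquad t=\ln\frac s{\bar M^2},\qquad\alpha=\frac{n\bar M^2}{32\pi^2f^2},
$$

where $\bar M$ is a renormalized mass. All formulae below are understood order by order in $\alpha$.

Put $u=t+\ln(1-\alpha t)$. The integral in (10) becomes $-\int dt/(1+e^u)$, which we integrate by parts. The pole of $G_\sigma$ lies at $u=\pm i\pi$. Defining $M^2$ as the modulus of the pole position, we get

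$$
c={\rm Re}\;t(i\pi)-\int_{-\infty}^\infty du\,\frac{e^u\,t(u)}{(1+e^u)^2}.
$$

Lagrange inversion gives

$$
t(u)=u+\sum_{m\ge1}\alpha^m\sum_{j=1}^m{m\brack m+1-j}\frac{u^j}{j!},
$$

where the brackets are unsigned Stirling numbers of the first kind. The odd moments of the weight vanish, and the even ones are $2(2r)!\,(1-2^{1-2r})\zeta(2r)$. Therefore

$$
c=\sum_{m\ge2}\alpha^m\sum_{1\le r\le m/2}{m\brack m+1-2r}\Big[\frac{(-\pi^2)^r}{(2r)!}-2\big(1-2^{1-2r}\big)\zeta(2r)\Big].\tag{19}
$$

Since $nx/2=\alpha\exp[{\rm Re}\,t(i\pi)]=\alpha+O(\alpha^3)$, the leading three- and four-loop terms are $-\frac{\pi^2}6(nx)^2-\frac{\pi^2}4(nx)^3$. There is no term linear in $nx$, in agreement with (12).

## 7 Results and discussion

The one-loop matching of [1] has been extended in two ways. The pattern (6) holds to all orders in any $O(4)$ invariant sector coupled through (2). Its normalization is given by the sum rule (5), which we evaluated at two loops in (12) and (18), and to all loops at large $n$ in (19). For $M=1$ TeV in the Standard Model, the two-loop term lowers the constant $5/2$ by about 10%.

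At order $y^2$, ratios of the $\delta_i$ cannot distinguish between theories of this class, however different their spectra. A violation of (6) at this order would mean that one of the assumptions of section 2 fails. The chirality preserving four-fermion operators studied in [1] are one way in which this can happen.

We have not computed corrections of order $y^4$ or corrections from gauge boson loops. The non-logarithmic term that accompanies (17) is also undetermined. The constant $c_1$ is confirmed by [8]. We know of no published value to compare with $k_1$, but the same graphs and expansions reproduce the known two-loop value of $Z$, as shown in appendix B.

## Appendix A. The integrals of section 4

Let $T=1+s$. Direct differentiation gives

$$
\frac P{sT}=\frac d{ds}\frac{\ln T}s,\qquad-\frac P{s^2}=\frac d{ds}\Big[\frac1{2s}+\frac{\ln s}2-\frac{T^2\ln T}{2s^2}\Big].
$$

The integrals from $s_0\to0$ to infinity are $-1$ and $\frac34-\frac12\ln s_0$. This proves the third line of (11).

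For the terms containing $\ell$ we use

$$
T=2\cosh\theta-1,\qquad\ell\,ds=\theta\,(T+3)\,d\theta,\qquad\frac1T=\frac2{\sqrt3}\sum_{k\ge1}e^{-k\theta}\sin\frac{k\pi}3 .
$$

The series gives $\int_0^\infty\theta\,d\theta/T=Q$. For $R\to\infty$ we then have

$$
\int_0^R\frac{\ell\,ds}T=\frac{\ln^2R}2+3Q,\qquad\int_0^R\frac{\ln s\,ds}T=\frac{\ln^2R}2-\zeta_2,\qquad\int_0^R\frac{P\,ds}T=\ln R-\frac{\ln^2R}2-\zeta_2 .
$$

Together with (9) these give the first line of (11).

Finally,

$$
\frac{T+3}{T^2}=\frac2T+\frac{d^2}{d\theta^2}(\ln T-\theta),
$$

and $\ln T-\theta$ vanishes at both ends. Hence $\int_0^\infty\ell\,ds/T^2=2Q$. Since $\int_0^\infty\ln s\,ds/T^2=0$, the second line of (11) follows.

## Appendix B. The Goldstone self-energy at two loops

Write $G_\pi^{-1}=s-xP-x^2F(s)$. In this appendix every loop integral includes a factor $16\pi^2$. We set $t=k^2$, $T=1+t$ and $L=\ln s$. Up to a constant, fixed by $F(0)=0$,

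$$
F=\Big(\frac{37}2+2n-2\omega\Big)P-(1+P)^2+\int_k\big[(f_0+f_s)D_0(p-k)+f_1D_1(p-k)\big]+3K_a+K_b .
$$

The first term comes from expressing the bare coupling $M_0^4/\langle\sigma\rangle^2$ in terms of $M$ and $v$. The second is the double bubble. The functions of $t$ are

$$
f_0=\frac S{T^2}-\frac{3b_{11}+(n+2)b_{00}}T,\qquad f_1=\frac P{t^2}-\frac{2b_{10}}t,\qquad f_s=\frac{b_{11}+(n+2)b_{00}}2 .
$$

Here $f_0$ and $f_1$ collect the self-energy insertions and the graphs with one quartic vertex on an external leg, while $f_s$ gives the sunsets. The two kite graphs are

$$
\begin{aligned}
K_a&=\int_{k,l}D_1(k)D_0(k-p)\,D_1(l)D_0(l-p)\,D_1(k-l),\\
K_b&=\int_{k,l}D_1(k)D_0(k-p)\,D_0(l)D_1(l-p)\,D_0(k-l).
\end{aligned}
$$

The subdivergences multiply the one-loop bubble with total weight $(9+n)-2-(n+7)=0$ and have been dropped. The overall divergence does not affect the $s^2$ term.

**Convolutions.** The angular average of $D_0(p-k)$ is $1/\max(s,t)$. A term $t^j$ in $f_0$ or $f_s$ therefore contributes $-s^{j+1}/[(j+1)(j+2)]$. Logarithms follow by differentiating with respect to $j$. We need

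$$
f_0=\omega-13-2n+\Big(\frac n2+2\Big)\ln t+t\Big(\frac{87}4-2\omega+2n-2\ln t\Big)+\dots,
$$

and the term $-t/12$ of $f_s$.

The angular average $w(s,t)$ of $D_1(p-k)$ is the smaller root of $(1-sw)(1-tw)=w$:

$$
w=\frac1T-\frac s{T^3}+\frac{s^2(1-t)}{T^5}+\dots
$$

The $f_1$ term is $\int dt\,t f_1w$. It reduces to rational integrals and to

$$
\int_0^\infty\frac{\ln T\,dt}{t\,T^j}=\zeta_2-\sum_{i<j}\frac1{i^2}.
$$

**Kites.** We expand three propagators of each kite in Chebyshev polynomials, a standard method [15]. The angular average of the three polynomials of degree $j-1$ is $1/j$.

With $\nu(t)=\min(1,t/s)$ this gives

$$
K_a=\sum_{j\ge1}\frac{s^{j-1}}j\int_0^\infty\frac{dt\,dt'}{TT'}\,\big[w(t,t')\,\nu(t)\,\nu(t')\big]^j .
$$

Let $J_j$ be the integral with $\nu=1$. The region where $t<s$ or $t'<s$ adds $-s+(\frac49+\frac14)s^2$ to $K_a$ for $j=1$, and $-\frac13s^2$ for $j=2$. Hence

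$$
K_a=J_1+s\Big(\frac{J_2}2-1\Big)+s^2\Big(\frac{J_3}3+\frac{13}{36}\Big)+\dots
$$

Substitute $t=(1-\xi)/w$ and $t'=(1-w/\xi)/w$, and integrate over $w<\xi<1$. The result is

$$
J_j=-\int_0^1dw\,w^{j-1}\ln w\,\Big[\frac{6+3w}{1+w+w^2}-\frac4{1+w}\Big]=\sum_{k\ge0}\frac{6\cos(2\pi k/3)-4(-1)^k}{(k+j)^2}.
$$

Thus $J_2=3\zeta_2-3Q-1$ and $J_3=\frac{27}4-4\zeta_2$.

For the second kite let $t_<$ and $t_>$ be the smaller and the larger of $s$ and $t$. Then

$$
K_b=\frac1s\sum_{j\ge1}\frac1j\int_0^\infty\frac{dt}t\,\big[t_<\,w(s,t)\big]^j\big[\psi_j(t_>)-\eta_j(t_<)\big],
$$

$$
\psi_j(t)=\int_0^\infty du\,\frac{\min(1,t/u)^j}{1+u},\qquad\eta_j(t)=\int_0^tdu\,\frac{1-(u/t)^j}{1+u}.
$$

First set $t_<=s$ and $t_>=t$ over the whole range, and omit $\eta_j$. This gives

$$
2\zeta_2+s(1-\zeta_2)+s^2\Big[\Big(\zeta_2-\frac{19}{18}\Big)-\Big(\zeta_2-\frac76\Big)+\frac13\Big(2\zeta_2-\frac{11}4\Big)\Big],
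$$

where the three $s^2$ terms come from $j=1,2,3$. The remainder needs only the small $t$ forms

$$
\psi_1\simeq t(1-\ln t)+\frac{t^2}2,\qquad\psi_2\simeq2t,\qquad\eta_1\simeq\frac t2-\frac{t^2}6,\qquad\eta_2\simeq\frac{2t}3 .
$$

It equals $s(\frac L2-\frac54)+s^2(\frac{13}{18}-\frac{2L}3)$ for $j=1$, and $s^2(\frac L3-\frac5{18})$ for $j=2$.

**Sum.** The contributions to $F$ are listed below. The $O(s)$ sunset entry is the standard dimensionally regularized value, with a factor $(4\pi\mu^2e^{-\gamma_E})^{2\epsilon}$ removed. It is used only in the final check.

| Term | Coefficient of $s$ | Coefficient of $s^2$ |
|---|---|---|
| coupling | $\omega-n-\frac{37}4$ | $\frac{37}{12}+\frac{n-\omega}3$ |
| double bubble | $1$ | $-\frac7{12}$ |
| $f_0$ | $\frac{13-\omega}2+n-\frac{n+4}4(L-\frac32)$ | $-\frac{281}{72}-\frac{n-\omega}3+\frac L3$ |
| $f_s$ | $-\frac{n+3}{8\epsilon}+\frac{n+2}4(L-\frac{13}4)+\frac1{16}$ | $\frac1{72}$ |
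| $f_1$ | $\frac{15}2-4\zeta_2$ | $7\zeta_2-\frac{143}{12}$ |
| $3K_a$ | $\frac92(\zeta_2-Q-1)$ | $\frac{47}6-4\zeta_2$ |
| $K_b$ | $\frac L2-\zeta_2-\frac14$ | $\frac23\zeta_2-\frac{13}{36}-\frac L3$ |

The logarithms cancel in both columns, as chiral symmetry requires. The last column sums to $F_2=\frac{11}3\zeta_2-\frac{35}6$. Since $K=Z(x/6+x^2F_2)$, we get $k_1=6F_2-\frac12$, which is (14).

For $n=3$ the middle column gives the two-loop term of $1/Z$,

$$
\frac{x^2}4\Big[\frac3\epsilon+\frac32+2\zeta_2-3\sqrt3\,\pi+12\sqrt3\;{\rm Cl}_2\Big(\frac\pi3\Big)\Big].
$$

This agrees exactly with eqs. (2.8) and (2.9) of [16].
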